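\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{constr}{Construction}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cov}{\mathrm{cov}}

\title{Covering complete partite hypergraphs by monochromatic components: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by Ryser's conjecture, Gy\'arf\'as and Kir\'aly asked how many
monochromatic components are needed to cover a complete $r$-uniform
$(r,\ell)$-partite hypergraph, $r\ge 3$, if its edges are $k$-colored and each
vertex sees each color. They obtained the answer
$1+\lfloor\frac{k-r+\ell-1}{\ell}\rfloor$ for $k\ge 1+r-\ell$, with an
uncertainty of one when $\ell=1$ and $k\ge 2r$. Hawranick and Luo recently
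removed this uncertainty.

We give a short proof of the exact formula in all cases. The only outside result
used is K\H onig's matching theorem. The difficult parts of both earlier proofs
are replaced by a lemma on rainbow matchings of size three and a counting step
that works for all $r$ at once.
\end{abstract}

\section{Introduction}

All hypergraphs here are finite, and throughout $r\ge 3$ and $1\le\ell\le r$.
Let $V$ be the disjoint union of nonempty classes $V_1,\dots,V_r$. Call a subset
of $V$ {\bf admissible} if it has at most $r$ vertices, with at most $\ell$ in
each class. The admissible $r$-sets are the edges of a {\bf complete $r$-uniform
$(r,\ell)$-partite hypergraph} $K$. For $\ell=1$ this is a complete $r$-partite
hypergraph, and for $\ell=r$ it is a complete hypergraph.

Color the edges of $K$ with colors from $[k]=\{1,\dots,k\}$. The coloring is
{\bf spanning} if the edges of each used color cover $V$. The edges of a used
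color split $V$ into connected pieces, the monochromatic components, or briefly
{\bf components}, of that color. Components of different colors are counted
separately even if their vertex sets coincide. We write $c(K)$ for the least
number of components covering $V$, and $\cov(r,\ell,k)$ for the largest value of
$c(K)$ over all such $K$ with spanning $k$-colorings.

The subject goes back to the intersecting case of Ryser's conjecture \cite{HE}.
In the formulation of Gy\'arf\'as \cite{GY}, it asks whether $k-1$ components
always cover a $k$-colored complete graph (counterexamples have been announced
in \cite{OA}). For complete $r$-uniform hypergraphs, Kir\'aly \cite{KI} found
the sharp bound $\lceil k/r\rceil$. The main theorem of Gy\'arf\'as and Kir\'aly
\cite[Theorem 3.5]{GK} says that, for $k\ge 1+r-\ell$,
\begin{equation}\label{formula}
\cov(r,\ell,k)=1+q,\qquad\text{where }
q=\Bigl\lfloor\frac{k-r+\ell-1}{\ell}\Bigr\rfloor,
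\end{equation}
except that for $\ell=1$, $k\ge 2r$ it also allows the value $2+q$. The hardest
case of their proof is $\ell=1$, $k=2r-1$. It involves Kneser graphs, parity,
sign matrices and extra arguments for $r=3$. Hawranick and Luo \cite{HL} proved
\eqref{formula} for $\ell=1$, $k\ge 2r$, by a short argument for $r=3$ and a
longer one for $r\ge 4$. They rely on \cite{GK} for $k<2r$.

We prove \eqref{formula} in full without using the results of these papers.
The upper bound is trivial if $c(K)=1$. So {\bf in all proofs of upper bounds we
assume} that the coloring of $K$ is spanning and that $c(K)=m+1\ge 2$. In
particular, any $m$ components leave a vertex uncovered. The required inequality
$m\le q$ is equivalent to
\begin{equation}\label{goal}
k\ge \ell m+r-\ell+1,
\end{equation}
and in proving it we may assume that all $k$ colors are used. Let $d(S)$ be the
number of components containing the set $S$. The following lemma extends
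\cite[Lemma 2.4]{GK} from $\ell=1$ to all $\ell$.

\begin{lemma}\label{basic}
Let $S$ be a nonempty admissible set.
\begin{itemize}
\item[\rm(a)] If $|S|<r$, then there is a vertex $w\notin S$ such that $S+w$ is
admissible and $d(S+w)<d(S)$.
\item[\rm(b)] $d(S)\ge r-|S|+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $|S|<r$. Any edge $e$ has more vertices than $S$ in some class, so $S+w$ is
admissible for some $w\in e\setminus S$. In particular $S$ extends to an edge,
and hence lies in a component $C$. Since $C\ne V$ and the coloring is spanning,
some edge $e$ of the same color is disjoint from $C$. Choosing $w$ from this
edge proves (a). For (b), apply (a) $r-|S|$ times. The result is an edge, which
lies in at least one component.
\end{proof}

Section~\ref{partite} contains the lower bound and the case $\ell=1$. Our
construction is a variant of those in \cite{GK,KI}, and the argument for
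$m\le 2$ adapts the distance argument of \cite[Theorem 2.5]{GK}. For $m\ge 3$
we look for two colors in each of which three given vertices lie in three
different components. This idea is due to Hawranick and Luo
\cite[Section 2.1]{HL}, who use it for $r=3$ and $m\ge 4$. We add two things.
First, K\H onig's theorem and Lemma~\ref{rainbow} produce the three vertices
already for $m=3$. Second, the cover they define contains every vertex at least
$r-2$ times, so $r-3$ of its members can be dropped. As a result, neither
$k=2r-1$ nor $r\ge 4$ needs separate treatment.

Section~\ref{general} deals with $\ell\ge 2$. We use Kir\'aly's count \cite{KI},
as does \cite{GK}, but apply it to a set of $\max\{\ell,3\}$ vertices instead of
an edge. This removes the induction on $k$ and the auxiliary classes of
hypergraphs used in \cite{GK}. The parts are put together in
Theorem~\ref{main}.

\section{Complete $r$-uniform $r$-partite hypergraphs}\label{partite}

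\subsection{Lower bound}

The construction is no harder for general $\ell$, so we describe it only once.

\begin{constr}\label{construction}
Let $k\ge 1+r-\ell$ and take $q$ from \eqref{formula}. Then
$\ell q+r-\ell<k$ and $0\le q<k$. We create the following distinct vertices,
each labeled with a set of colors.
\begin{itemize}
\item For each $q$-set $Q\subseteq[k]$, a vertex $v_Q\in V_1$ with label $Q$.
\item For each such $Q$ and each $i\in Q$, one vertex with label $\{i\}$ in each
of $V_2,\dots,V_r$. Together with $v_Q$ they form the \emph{special edge}
$e_{Q,i}$.
\item For each $i\in[k]$, one vertex with empty label in each class. These form
an edge $f_i$.
\end{itemize}
Give $e_{Q,i}$ color $i$. Every non-special edge gets a \emph{permitted} color,
meaning one that occurs in none of its labels. Such a color exists: all labels
have size at most $q$, and those outside $V_1$ have size at most $1$, so at most
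$\ell q+r-\ell<k$ colors are excluded. If the edge has at least $r-1$ vertices
in $f_i$ and $i$ is permitted, we choose $i$. As $r\ge 3$, there is at most one
such $i$. Otherwise the choice is arbitrary.

Every vertex $v$ sees every color $i\in[k]$. If $i$ is in the label of $v$, then
$v$ lies in a special edge of color $i$. If not, substituting $v$ for the vertex
of $f_i$ in the class of $v$ gives an edge of color $i$.
\end{constr}

\begin{thm}\label{lower}
$\cov(r,\ell,k)\ge 1+q$ whenever $k\ge 1+r-\ell$.
\end{thm}

\begin{proof}
In Construction~\ref{construction} a special edge meets no other edge of its
color, so it is a component. To every component $C$ we assign a color $i$ such
that $C$ contains no $v_Q$ with $i\in Q$. If $C$ is not a special edge, its own
color will do. If $C=e_{P,j}$, any color outside $P$ will do. Given at most $q$
components, choose a $q$-set $Q$ containing the colors assigned to them. Then
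$v_Q$ is uncovered.
\end{proof}

\subsection{Upper bound for $m\le 2$}

For the rest of this section $\ell=1$, so \eqref{goal} reads $k\ge r+m$. Each
component contains an edge and therefore meets every class. A color
\emph{separates} $u$ and $v$ if they lie in different components of that color.
Let $\delta(u,v)=k-d(\{u,v\})$ be the number of such colors.

\begin{thm}\label{small}
If $\ell=1$ and $m\le 2$, then $k\ge r+m$.
\end{thm}

\begin{proof}
Suppose $k\le r+m-1$. By Lemma~\ref{basic}(b), any two vertices $u,v$ from
different classes share at least $r-1\ge m$ components, and so
$\delta(u,v)\le m$. Take such a pair and a vertex $w$ outside $m$ of the shared
components. By symmetry we may assume that $w$ is not in the class of $v$. Then
the colors of these $m$ components are exactly the colors separating $v$ and
$w$. Hence
\[
\delta(v,w)=m\qquad\text{and}\qquad\delta(u,w)=\delta(u,v)+m.
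\]
Repeating this step with the pair $v,w$ in place of $u,v$, we obtain vertices
$a,b$ with $\delta(a,b)=2m$.

Let $V_i$ be a class containing neither $a$ nor $b$. For $z\in V_i$ we have
$\delta(a,z)+\delta(z,b)\le 2m$. Each of the $2m$ colors separating $a$ and $b$
contributes at least $1$ to this sum, so no color contributes $2$. Thus in every
color the components of $a$ and $b$ cover $V_i$. Since all components meet
$V_i$, that color has no further component. It follows that $c(K)\le 2$, so
$m=1$. But then $\delta(a,b)=2$, while $k=d(\{a\})\ge r\ge 3$ by
Lemma~\ref{basic}(b). A color not separating $a$ and $b$ has a single component,
a contradiction.
\end{proof}

\subsection{The case $m\ge 3$}

\begin{lemma}\label{rainbow}
Let the edges of a bipartite multigraph $G$ be partitioned into sets $A,B,C$,
each covering all vertices. If $G$ has a matching of size four, then it has a
\emph{rainbow matching}, that is, three disjoint edges, one from each of
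$A,B,C$.
\end{lemma}

\begin{proof}
Suppose there is no rainbow matching. Consider any matching $e_i=x_iy_i$,
$1\le i\le 4$, with the $x_i$ on the same side. It uses at most two of the three
sets, so up to symmetry it has one of the following three types. We exclude them
in turn.

\smallskip\noindent
\emph{Type $3+1$: $e_1,e_2,e_3\in A$ and $e_4\in B$.}
Every $C$-edge misses one of $e_1,e_2,e_3$, so it must meet $e_4$. Looking at
$y_1$ and $y_2$, we find $C$-edges $x_4y_1$ and $x_4y_2$. Take a $B$-edge
$x_1y$. If $y\in\{y_1,y_2\}$, then this edge, $e_3$ and one of these two
$C$-edges form a rainbow matching. Otherwise $x_1y$, $x_4y_1$ and one of
$e_2,e_3$ do.

\smallskip\noindent
\emph{Type $4$: $e_1,e_2,e_3,e_4\in A$.}
Take a $B$-edge $x_1y$ and a $C$-edge $xy_1$. Neither is parallel to $e_1$, as
type $3+1$ does not occur, so they are disjoint. Together they meet at most two
of $e_2,e_3,e_4$, and a remaining one completes a rainbow matching.

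\smallskip\noindent
\emph{Type $2+2$: $e_1,e_2\in A$ and $e_3,e_4\in B$.}
Every $C$-edge must meet both of $e_1,e_2$ or both of $e_3,e_4$. Looking at
$x_1$ and $x_2$, we find $C$-edges $x_1y_2$ and $x_2y_1$. With $e_3,e_4$ they
form another matching of type $2+2$, and the same reasoning applied to it gives
$A$-edges $x_3y_4$ and $x_4y_3$. These form a matching of type $4$ with
$e_1,e_2$, which was excluded.
\end{proof}

We also use K\H onig's theorem \cite{KO}: in a bipartite multigraph, the largest
size of a matching equals the least number of vertices meeting all edges.

\begin{thm}\label{large}
If $\ell=1$ and $m\ge 3$, then $k\ge r+m$.
\end{thm}

\begin{proof}
We have $k\ge r\ge 3$ by Lemma~\ref{basic}(b). Define a bipartite multigraph $G$
whose vertices are the components of colors $1$ and $2$. Each $v\in V$ is an
edge of $G$, joining the two components that contain $v$. The edge sets $A=V_1$,
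$B=V_2$ and $C=V_3\cup\dots\cup V_r$ each cover all vertices of $G$, because
every component meets every class. No three components cover $V$, so $G$ has a
matching of size four by K\H onig's theorem. Lemma~\ref{rainbow} now gives a set
$T\subseteq V$ of three vertices from different classes, pairwise separated by
both color $1$ and color $2$.

Let $\mathcal F$ consist of the components containing at least two vertices of
$T$. It has at most one member of each color, and none of color $1$ or $2$. So
$|\mathcal F|\le k-2$. Any $v\in V$ forms an admissible triple with two vertices
of $T$ outside its own class. By Lemma~\ref{basic}(b), this triple lies in at
least $r-2$ components, and all of them belong to $\mathcal F$. Hence
$\mathcal F$ still covers $V$ after any $r-3$ members are deleted. This gives
\[
m+1=c(K)\le (k-2)-(r-3)=k-r+1.\qedhere
\]
\end{proof}

\begin{remark}
In Lemma~\ref{rainbow} a matching of size three would not suffice: let $A$ be
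one perfect matching of a hexagon, and let $B$ and $C$ be copies of the other.
This is why $m\le 2$ was treated separately.
\end{remark}

\section{Complete $r$-uniform $(r,\ell)$-partite hypergraphs}\label{general}

It remains to prove \eqref{goal} for $\ell\ge 2$. For $\ell\ge 3$ one could
combine Lemma~\ref{basic}(b) with a theorem of Bishnoi, Das, Morris and Szab\'o
\cite[Theorem 1.7]{BDMS} on multiply intersecting partite hypergraphs. We give a
direct proof, which also covers $\ell=2$.

\begin{thm}\label{upper}
If $2\le\ell\le r$, then $k\ge \ell m+r-\ell+1$.
\end{thm}

\begin{proof}
Put $s=\max\{\ell,3\}\le r$ and choose an admissible $s$-set $S$ with $d(S)$
minimum. For $v\in S$, the number of components meeting $S$ exactly in $S-v$ is
$g(v)=d(S-v)-d(S)$. Since $s\ge 3$, two components that each contain at least
$s-1$ vertices of $S$ intersect, and so have different colors. Therefore
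\[
k\ge d(S)+\sum_{v\in S}g(v).
\]
Lemma~\ref{basic}(a), applied to $S-v$, and the minimality of $d(S)$ give
$g(v)\ge 1$ for all $v\in S$.

Suppose that $S-v$ has fewer than $\ell$ vertices in every class. Then $S-v+w$
is admissible for all $w\in V$, so the components containing $S-v$ cover $V$.
There are thus more than $m$ of them. Choosing $w$ outside $m$ of them, we get
\[
d(S)\le d(S-v+w)\le d(S-v)-m,
\]
that is, $g(v)\ge m$. This applies to at least $\ell$ vertices $v\in S$. Indeed,
if $\ell\ge 3$, it applies to all of them. If $\ell=2$, the triple $S$ is not
inside one class, so at least two of its pairs are not inside one class. Using
Lemma~\ref{basic}(b) for $d(S)$, we conclude that
\[
k\ge (r-s+1)+\ell m+(s-\ell)=\ell m+r-\ell+1.\qedhere
\]
\end{proof}

Theorems~\ref{small}, \ref{large} and \ref{upper} establish \eqref{goal} in
every case. With Theorem~\ref{lower} they give the main theorem of \cite{GK}
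together with its completion in \cite{HL}.

\begin{thm}[Main theorem]\label{main}
If $r\ge 3$, $1\le\ell\le r$ and $k\ge 1+r-\ell$, then
\[
\cov(r,\ell,k)=1+\Bigl\lfloor\frac{k-r+\ell-1}{\ell}\Bigr\rfloor.
\]
\end{thm}

\section{Open problems}

The proof does not extend to $r=2$. Spanning $k$-colorings of complete bipartite
graphs can require $k$ components. Hawranick and Luo \cite{HL} show that $k$
components suffice for $k\in\{2,3\}$, and ask for the answer when $k\ge 4$.

Gy\'arf\'as and Kir\'aly \cite{GK} also ask about colorings that need not be
spanning, for $1<\ell<r$, and about hypergraphs whose number of classes differs
from their uniformity. Lemma~\ref{basic} depends on the spanning condition, so
the first of these questions calls for a different argument.

\end{document}
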